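\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\begin{document}

\title[The first eigenvalue on K\"ahler manifolds]
{A short proof of the first eigenvalue comparison on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 53C55}
\keywords{First eigenvalue, two-point maximum principle, orthogonal Ricci curvature}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that bounds the first nonzero closed or Neumann eigenvalue of a compact K\"ahler manifold from below by that of a one-dimensional model. The eigenfunction is scaled so that it just fails to obey the model modulus of continuity, and a single second derivative test gives a contradiction. No heat flow, coupling, analysis along the diagonal or limiting process in the model is needed. The same argument proves their Dirichlet estimate.
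\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold whose boundary is smooth or empty, and $\nu$ is the outward unit normal. We write $\mu_1$ for the least positive number such that
\[
\Delta u=-\mu_1u \ \text{ in } M,\qquad \p_\nu u=0 \ \text{ on } \p M
\]
has a nonzero solution. If $\p M\neq\emptyset$, we write $\lambda_1$ for the lowest eigenvalue under the condition $u|_{\p M}=0$.

For a closed manifold of diameter $D$ with $\Ric\ge0$, Zhong and Yang \cite{ZY84} sharpened the gradient estimate of Li and Yau \cite{LY80} to obtain $\mu_1\ge\pi^2/D^2$. Under an arbitrary lower Ricci bound, the optimal estimate is the eigenvalue of a one-dimensional problem; see Kr\"oger \cite{Kroger92}, Chen and Wang \cite{CW97}, Bakry and Qian \cite{BQ00}, and Andrews and Clutterbuck \cite{AC13}.

Li and Wang \cite{LW21} found a K\"ahler version, in which the holomorphic sectional curvature $H$ and the orthogonal Ricci curvature $\Ric^\perp$ are bounded separately (see Section 2 for the definitions). To state it, let $c_\kappa$ solve $c''+\kappa c=0$ with $c(0)=1$ and $c'(0)=0$, and put $T_\kappa=-c_\kappa'/c_\kappa$. Their model operator is
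\begin{equation}\label{eq model}
\cL\vp=\vp''-\big(2(m-1)T_{\kappa_2}+T_{4\kappa_1}\big)\vp'=\frac{(w\vp')'}{w},
\qquad w=c_{4\kappa_1}c_{\kappa_2}^{2m-2}.
\end{equation}
Its first nonzero Neumann eigenvalue on $[-D/2,D/2]$ is
\begin{equation}\label{eq mubar}
\bar\mu_1(m,\kappa_1,\kappa_2,D)=
\inf\left\{\frac{\int_{-D/2}^{D/2}(f')^2w}{\int_{-D/2}^{D/2}f^2w}\ :\ \int_{-D/2}^{D/2}fw=0\right\},
\end{equation}
where $f$ ranges over nonzero Lipschitz functions. Under the hypotheses below, $w$ is positive on $(-D/2,D/2)$. It may vanish at the endpoints, as it does for $\mathbb{CP}^m$, and \eqref{eq mubar} covers that case too.

The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{LW21}}]\label{thm main}
Let $M$ be a compact K\"ahler manifold of complex dimension $m$ and diameter $D$, with empty or strictly convex boundary. If $H\ge4\kappa_1$ and $\Ric^\perp\ge2(m-1)\kappa_2$, where $\kappa_1,\kappa_2\in\R$, then
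\[
\mu_1\ge\bar\mu_1(m,\kappa_1,\kappa_2,D).
\]
\end{theorem}

The proof in \cite{LW21} follows \cite{AC13}. It shows that the modulus of continuity of a solution of the heat equation is a viscosity subsolution of $\vp_t=\cL\vp$, compares it with a model eigenfunction on a longer interval, and lets time go to infinity and the interval shrink back. Baudoin, Cho and Yang \cite{BCY21} independently obtained a comparable result for closed manifolds from the Kendall--Cranston coupling, which has to be constructed across the cut locus. Later work includes explicit estimates of $\bar\mu_1$ \cite{RS23} and an extension to the $p$-Laplacian for $1<p\le 2$ \cite{WZ22}. A sharp bound that assumes only $H\ge 4\kappa_1>0$, and does not involve the diameter, was recently proved in \cite{FWY26}.

Closest to our argument are the elliptic proofs of Ni \cite{Ni13} and of Zhang and Wang \cite{ZW17} in the Riemannian setting. Zhang and Wang maximize
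\begin{equation}\label{eq Q}
Q(x,y)=\frac{u(y)-u(x)}{2\vp\big(d(x,y)/2\big)},
\end{equation}
where $u$ is an eigenfunction of $M$ and $\vp$ is one of the model. The difficulty is that the supremum may be approached only as $y\to x$. They therefore extend $Q$ to the unit tangent bundle and treat this case by a second argument, involving third derivatives of $u$ and the Ricci identity. Ni keeps away from the diagonal by translating the argument of $\vp$ and enlarging the interval, and then removes both perturbations.

Our observation is that the supremum of $Q$ need not be located at all. Suppose that $\mu_1<\lambda<\bar\mu_1$, let $\vp$ solve $\cL\vp=-\lambda\vp$ with $\vp(0)=0$ and $\vp'(0)=1$, and scale $u$ so that
\[
1<\sup Q<\lambda/\mu_1 .
\]
By the first inequality, $u(y)-u(x)-2\vp(d(x,y)/2)$ has a \emph{positive} maximum, which cannot lie on the diagonal. The second derivative test at that point gives $Q\ge\lambda/\mu_1$, against the second inequality. The gap between $\lambda$ and $\bar\mu_1$ also takes care of the other end of the interval: one integration by parts shows that $\vp'>0$, and that $\vp(D/2)=+\infty$ if $w(D/2)=0$. Thus we never need an eigenfunction of the model, or the continuity of $\bar\mu_1$ in its parameters.

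The second variation computation is not new. It is that of \cite{AC13}, with the K\"ahler choice of vector fields made in \cite{LW21,BCY21}, and we include it in full. Solutions of the initial value problem with $\lambda$ below the model eigenvalue serve as barriers in \cite{AC13}. Using a positive maximum to separate two points is familiar from the regularity theory of Ishii and Lions \cite{IL90}, and Lipschitz norms adapted to a one-dimensional model are central to the coupling method \cite{CW97,Wu09}. What we add is the normalization above, which lets these ingredients replace the parabolic, probabilistic and diagonal parts of the earlier proofs.

The same normalization gives the second result of \cite{LW21}, a K\"ahler form of a theorem of Kasue \cite{Kasue84}. Let $A(X,X)=\langle\nabla_X\nu,X\rangle$ be the second fundamental form of $\p M$, let $\rho=d(\cdot,\p M)$, and let $R=\max\rho$. Let $C_{\kappa,\Lambda}$ solve $C''+\kappa C=0$ with $C(0)=1$ and $C'(0)=-\Lambda$, and put $w_\Lambda=C_{4\kappa_1,\Lambda}C_{\kappa_2,\Lambda}^{2m-2}$. The lowest eigenvalue of $(w_\Lambda\vp')'=-\lambda w_\Lambda\vp$ with $\vp(0)=\vp'(R)=0$ is
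\[
\bar\lambda_1(m,\kappa_1,\kappa_2,\Lambda,R)=
\inf\left\{\frac{\int_0^R(f')^2w_\Lambda}{\int_0^Rf^2w_\Lambda}\ :\ f(0)=0\right\}.
\]

\begin{theorem}[\cite{LW21}]\label{thm Dirichlet}
Let $M$ be a compact K\"ahler manifold of complex dimension $m$ with nonempty boundary. If $H\ge4\kappa_1$, $\Ric^\perp\ge2(m-1)\kappa_2$ and $A\ge\Lambda$, where $\kappa_1,\kappa_2,\Lambda\in\R$, then
\[
\lambda_1\ge\bar\lambda_1(m,\kappa_1,\kappa_2,\Lambda,R).
\]
\end{theorem}

Section 2 fixes notation and recalls two standard facts about geodesics. Section 3 contains the second derivative test. Theorem \ref{thm main} is proved in Section 4, and Theorem \ref{thm Dirichlet} in Section 5.

\section{Curvatures and Geodesics of K\"ahler Manifolds}

For a unit vector $X$, the holomorphic sectional curvature $H(X)$ is the sectional curvature of the plane spanned by $X$ and $JX$, and $\Ric^\perp(X,X)=\Ric(X,X)-H(X)$.

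Since $J$ is parallel, every unit speed geodesic $\gamma$ carries a parallel orthonormal frame $e_1,\dots,e_{2m}$ with $e_1=\gamma'$ and $e_2=J\gamma'$. Let $K_i$ be the sectional curvature of the plane spanned by $e_1$ and $e_i$, and set
\[
k_2=4\kappa_1,\qquad k_3=\dots=k_{2m}=\kappa_2,
\]
so that $w=\prod_{i\ge2}c_{k_i}$. Our curvature assumptions say that
\begin{equation}\label{eq curv}
K_2\ge k_2,\qquad \sum_{i\ge3}K_i\ge\sum_{i\ge3}k_i .
\end{equation}
Consequently, if $f_i''+k_if_i=0$ for $i\ge2$ and $f_3=\dots=f_{2m}$, then
\begin{equation}\label{eq index}
\sum_{i\ge2}\int_a^b\big((f_i')^2-K_if_i^2\big)
\le\sum_{i\ge2}\int_a^b\big((f_i')^2-k_if_i^2\big)
=\sum_{i\ge2}f_if_i'\Big|_a^b .
\end{equation}

Here are the two standard facts, with their proofs, for $M$ as in Theorem \ref{thm main}.

\medskip
(a) \emph{Two distinct points are joined by a minimizing geodesic. It can meet $\p M$ only at its endpoints, and only transversally} (cf.\ \cite{BGS02}).

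Only the case $\p M\ne\emptyset$ needs comment. In a thin collar $g=d\rho^2+g_\rho$, and $g_\rho$ decreases with $\rho$ because $A>0$. So for small $\epsilon$, pushing $\{\rho<\epsilon\}$ along normals onto $\{\rho=\epsilon\}$ does not increase lengths. Hence interior points are joined by a shortest path in the interior, which is a geodesic, and boundary points are reached by taking limits of such geodesics. At a point of tangency with $\p M$, the nonnegative function $\rho\circ\gamma$ would vanish to first order and have second derivative $-A(\gamma',\gamma')<0$, which is impossible.

\medskip
(b) \emph{Each $c_{k_i}$, and hence $w$, is positive on $(-D/2,D/2)$} (cf.\ \cite{Tsukamoto57,NZ18}).

By (a), for each $l<D$ there is a minimizing geodesic of length $l$ in the interior. The second variation of length along $\sin(\pi t/l)e_i$ is nonnegative. Taking $i=2$, or summing over $i\ge3$, and using \eqref{eq curv}, we get $k_i\le\pi^2/l^2$. Thus $k_i\le\pi^2/D^2$.

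\section{A Two-Point Estimate on K\"ahler Manifolds}

The following proposition involves no differential equation. We write $u_{ii}=\nabla^2u(e_i,e_i)$.

\begin{prop}\label{prop two point}
Let $M$ be as in Theorem \ref{thm main}, and let $u\in C^\infty(M)$ satisfy $\p_\nu u=0$ on $\p M$. Let $d(x,y)=2s>0$ with $w(s)>0$, and let $\vp$ be smooth near $s$ with $\vp'(s)>0$. If
\begin{equation}\label{eq Z}
Z(p,q)=u(q)-u(p)-2\vp\big(d(p,q)/2\big)
\end{equation}
has a local maximum at $(x,y)$, then
\[
\Delta u(y)-\Delta u(x)\le2\cL\vp(s).
\]
\end{prop}

\begin{proof}
Let $\gamma:[-s,s]\to M$ be a minimizing geodesic from $x$ to $y$. For a smooth variation $\gamma_r$ of $\gamma$ in $M$, with lengths $L(r)$, put
\[
F(r)=u(\gamma_r(s))-u(\gamma_r(-s))-2\vp\big(L(r)/2\big).
\]
Distance is at most length and $\vp$ increases near $s$. So for small $r$,
\[
F(r)\le Z(\gamma_r(-s),\gamma_r(s))\le Z(x,y)=F(0).
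\]

Suppose that $y\in\p M$. Move $\gamma$, for $r\ge0$, by the flow of $\chi\nabla\rho$, where $\chi\ge0$ is a cutoff supported close to $y$ with $\chi(y)=1$. The Neumann condition, the first variation formula and (a) give $F'(0)=\vp'(s)\langle\gamma'(s),\nu\rangle>0$, a contradiction. In the same way $x\notin\p M$. Thus $\gamma$ lies in the interior.

For $1\le i\le 2m$, we now take $\gamma_r(t)=\exp_{\gamma(t)}\big(rf_i(t)e_i(t)\big)$, where
\[
f_1(t)=\frac ts,\qquad f_i(t)=\frac{c_{k_i}(t)}{c_{k_i}(s)}\quad(i\ge2).
\]
The endpoints move along geodesics with velocities $\pm e_i$. For $i=1$ we have $L(r)=2s+2r$, and $F''(0)\le0$ reads
\[
u_{11}(y)-u_{11}(x)\le2\vp''(s).
\]
For $i\ge2$ we have $L'(0)=0$, and by the second variation formula $F''(0)\le0$ reads
\[
u_{ii}(y)-u_{ii}(x)\le\vp'(s)\int_{-s}^s\big((f_i')^2-K_if_i^2\big).
\]
Add these inequalities and apply \eqref{eq index}. Since $\sum_{i\ge2}f_if_i'\big|_{-s}^{s}=2w'(s)/w(s)$, the result is the stated estimate.
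\end{proof}

\section{The First Nonzero Eigenvalue}

The comparison function comes from an elementary lemma of Sturm type. We state it for a general weight so that it applies in Section 5 as well.

\begin{lemma}\label{lem ODE}
Let $w\in C^\infty(\R)$ be positive on $[0,b)$, and let
\[
\lambda<\sigma:=\inf\left\{\frac{\int_0^b(f')^2w}{\int_0^bf^2w}\ :\ f\not\equiv0 \text{ Lipschitz},\ f(0)=0\right\}.
\]
Let $\vp$ solve $(w\vp')'=-\lambda w\vp$ on $[0,b)$ with $\vp(0)=0$ and $\vp'(0)=1$. Then $\vp'>0$ on $[0,b)$. If $w(b)>0$, the solution extends past $b$ and $\vp'(b)>0$. If $w(b)=0$, then $\vp(t)\to+\infty$ as $t\to b$.
\end{lemma}

\begin{proof}
For $0<a<b$, integrate by parts and use the test function $f(t)=\vp(\min\{t,a\})$:
\[
(w\vp\vp')(a)=\int_0^a\big((\vp')^2-\lambda\vp^2\big)w\ \ge\ (\sigma-\lambda)\int_0^a\vp^2w>0 .
\]
So $\vp'$ never vanishes, and $w\,(\vp^2)'\ge c>0$ near $b$. If $w(b)>0$, the linear equation is regular at $b$, and $\vp'(b)>0$ follows. If $w(b)=0$, then $w(t)\le C(b-t)$, and integrating $(\vp^2)'\ge c/w$ gives $\vp\to+\infty$.
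\end{proof}

In the last case we set $\vp(b)=+\infty$. In both cases $\vp:[0,b]\to[0,+\infty]$ is continuous, and $\vp(t)/t$ has a positive lower bound on $(0,b]$.

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that $\mu_1<\lambda<\bar\mu_1$. Take $w$ from \eqref{eq model} and $b=D/2$. As $w$ is even, the odd extension of a test function for $\sigma$ is admissible in \eqref{eq mubar} and has the same quotient. Hence $\lambda<\bar\mu_1\le\sigma$, and Lemma \ref{lem ODE} provides $\vp$ with $\cL\vp=-\lambda\vp$.

Let $u$ be an eigenfunction for $\mu_1$, and define $Q$ by \eqref{eq Q} for $x\ne y$. The supremum of $Q$ is finite because $u$ is Lipschitz, and positive because $u$ is not locally constant. Multiplying $u$ by a positive constant, we arrange that
\begin{equation}\label{eq normalization}
1<\sup Q<\lambda/\mu_1 .
\end{equation}
The continuous function $Z:M\times M\to[-\infty,\infty)$ given by \eqref{eq Z} is then positive somewhere, so it has a positive maximum at some $(x,y)$. Put $s=d(x,y)/2$. Since $Z$ vanishes on the diagonal, $s>0$. Since $\vp(s)$ is finite, Lemma \ref{lem ODE} gives $w(s)>0$ and $\vp'(s)>0$. By Proposition \ref{prop two point},
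\[
-\mu_1\big(u(y)-u(x)\big)\le-2\lambda\vp(s).
\]
Thus $Q(x,y)\ge\lambda/\mu_1$, which contradicts \eqref{eq normalization}.
\end{proof}

\begin{remark}
The K\"ahler condition was used only through \eqref{eq curv}. Taking all the $k_i$ equal to $\kappa$ gives, by the same proof, the sharp comparison of \cite{Kroger92,BQ00,AC13} for an $n$-manifold with $\Ric\ge(n-1)\kappa$ and empty or strictly convex boundary.
\end{remark}

\section{The First Dirichlet Eigenvalue}

Let $M$ be as in Theorem \ref{thm Dirichlet}, and let $\rho(y)=s>0$. A shortest path $\gamma:[0,s]\to M$ from $\p M$ to $y$ is a geodesic that starts orthogonally to $\p M$ and otherwise lies in the interior. For $i\ge2$ and piecewise smooth $f$, choose a variation with field $fe_i$ whose curves start on $\p M$ and end at $\exp_y(rf(s)e_i)$. Its length satisfies $L'(0)=0$ and
\begin{equation}\label{eq second var}
L''(0)=-A(e_i,e_i)f(0)^2+\int_0^s\big((f')^2-K_if^2\big).
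\end{equation}

We first check the standard fact that each $C=C_{k_i,\Lambda}$, and hence $w_\Lambda$, is positive on $[0,R)$. Take $s=R$. By the minimality of $\gamma$, \eqref{eq second var} and \eqref{eq curv}, the form
\[
I(f,h)=-\Lambda f(0)h(0)+\int_0^R(f'h'-k_ifh)
\]
is nonnegative on functions vanishing at $R$. If $C(a)=0$ for some $a\in(0,R)$, let $f=C$ on $[0,a]$ and $f=0$ on $[a,R]$. Then $I(f,h)=C'(a)h(a)$ with $C'(a)\neq0$. So $I(f,f)=0$ while $I(f,\cdot)\ne0$, which is impossible for a nonnegative form.

\begin{proof}[Proof of Theorem \ref{thm Dirichlet}]
Suppose that $\lambda_1<\lambda<\bar\lambda_1$, and take $\vp$ from Lemma \ref{lem ODE} with weight $w_\Lambda$ and $b=R$. Let $u$ be a positive first Dirichlet eigenfunction. Since $u$ is Lipschitz and vanishes on $\p M$, we can scale it so that
\[
1<\sup_{M\setminus\p M}\frac{u}{\vp(\rho)}<\frac{\lambda}{\lambda_1}.
\]
Then $u-\vp(\rho)$ has a positive maximum at an interior point $y$. With $s=\rho(y)$, the value $\vp(s)$ is finite, so $w_\Lambda(s)>0$ and $\vp'(s)>0$.

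Let $\gamma$ be as above. For every variation $\gamma_r$ starting on $\p M$, the function $u(\gamma_r(s))-\vp(L(r))$ has a local maximum at $r=0$. Sliding the endpoint along $\gamma$ gives $u_{11}(y)\le\vp''(s)$. For $i\ge2$, the field $f_ie_i$ with $f_i=C_{k_i,\Lambda}/C_{k_i,\Lambda}(s)$ gives $u_{ii}(y)\le\vp'(s)L''(0)$. Add these inequalities, using \eqref{eq second var}, \eqref{eq index} and $f_i'(0)=-\Lambda f_i(0)$:
\begin{align*}
-\lambda_1u(y)
&\le\vp''(s)+\vp'(s)\sum_{i\ge2}\Big(-\Lambda f_i(0)^2+f_if_i'\Big|_0^s\Big)\\
&=\vp''(s)+\frac{w_\Lambda'(s)}{w_\Lambda(s)}\vp'(s)=-\lambda\vp(s).
\end{align*}
Hence $u(y)/\vp(s)\ge\lambda/\lambda_1$, a contradiction.
\end{proof}

\end{document}
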